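\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[DIV=9]{typearea}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\dz}{\,\mathrm{d}z}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{A short proof of the tail asymptotics of fat-tailed self-similar
profiles for Smoluchowski's coagulation equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Throm proved, for a large class of homogeneous kernels, that self-similar
profiles with infinite mass for Smoluchowski's coagulation equation are
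continuous and, after rescaling, asymptotic to $(1-\rho)x^{-1-\rho}$. We give a
short, self-contained proof. A single comparison argument bounds the profile
pointwise by its own cumulative mass, and the tail behaviour then follows from a
scalar differential inequality. All kernels are treated at once. The proof also
reaches the endpoint in the moment assumption and gives a rate of convergence.
\end{abstract}

\section{Introduction}

Consider a population of clusters which grow by merging in pairs, where clusters
of sizes $x$ and $y$ merge at rate $K(x,y)$. In Smoluchowski's mean-field
description, the size distribution $\phi$ evolves according to
\begin{equation}\label{eq:Smol}
 \partial_t\phi(x,t)=\frac12\int_0^x K(x-y,y)\phi(x-y,t)\phi(y,t)\dy
 -\phi(x,t)\int_0^\infty K(x,y)\phi(y,t)\dy .
\end{equation}
This article concerns the self-similar solutions of~\eqref{eq:Smol} that carry
infinite mass. Their behaviour at large sizes was determined by
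Throm~\cite{Thr17}, and our purpose is to give a simpler proof of his theorem.

\subsection{Assumptions on the kernel $K$}

We work with the class of kernels of~\cite{Thr17}. Thus $K$ is continuous and
symmetric on $(0,\infty)^2$, and for some $\lambda\in(-1,1)$
\begin{equation}\label{eq:K:1}
 K(rx,ry)=r^\lambda K(x,y)\qquad\text{for all }r,x,y>0 .
\end{equation}
In addition,
\begin{equation}\label{eq:K:2}
 K\geq c_*\ \text{ on }[b,B]^2,\qquad
 0\leq K(x,y)\leq C_*\bigl(x^\alpha y^\beta+x^\beta y^\alpha\bigr)
 \ \text{ for all }x,y>0,
\end{equation}
where $c_*,C_*>0$, $0<b<B$, $-1<\alpha\leq\beta<1$ and $\alpha+\beta=\lambda$.
We write
\[
 \kappa:=\max\{\beta,\lambda\}.
\]

\begin{remark}\label{Rem:reduction}
There is no loss of generality in taking $\alpha\leq0$. Indeed, if $\alpha>0$,
then $(x^\alpha-y^\alpha)(x^\beta-y^\beta)\geq0$, that is,
$x^\alpha y^\beta+x^\beta y^\alpha\leq x^\lambda+y^\lambda$. Hence
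\eqref{eq:K:2} remains true with $(0,\lambda)$ in place of $(\alpha,\beta)$, and
this replacement changes neither $\lambda$ nor $\kappa$.
\end{remark}

\subsection{Self-similar profiles}

For $\rho>\lambda$, the homogeneity~\eqref{eq:K:1} is compatible with solutions
of the form
\begin{equation}\label{eq:ansatz}
 \phi(x,t)=s(t)^{-1-\rho}f\bigl(x/s(t)\bigr),\qquad
 s(t)=\bigl((\rho-\lambda)t\bigr)^{1/(\rho-\lambda)} .
\end{equation}
Conservation of a finite mass corresponds to $\rho=1$, whereas $\rho<1$ leads to
profiles $f$ with algebraic, or fat, tails. For the explicitly solvable kernels,
Menon and Pego~\cite{MeP04} described such profiles together with their domains
of attraction. For more general kernels, fat-tailed profiles were constructed by
Niethammer and Vel\'azquez~\cite{NiV13} and by Niethammer, Throm and
Vel\'azquez~\cite{NTV16}. Their uniqueness is known for certain perturbations of
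the constant kernel~\cite{Thr21}.

In~\cite{NiV13,NTV16} an averaged form of the decay is prescribed from the
outset. The theorem of~\cite{Thr17} is an a priori statement: it identifies the
tail of every profile that satisfies one moment condition.

\subsection{The equation for self-similar profiles}

For a measurable function $f\geq0$ we denote the mass below size $x$ and the
mass flux through $x$ by
\[
 M(x):=\int_0^x yf(y)\dy,\qquad
 I(x):=\int_0^x\int_{x-y}^\infty yK(y,z)f(y)f(z)\dz\dy .
\]
Both are defined for every $x>0$, with values in $[0,\infty]$, and neither
changes if $f$ is modified on a null set. In its usual integrated form, the
equation for the profile in~\eqref{eq:ansatz} is
\begin{equation}\label{eq:profile}
 x^2f(x)=(1-\rho)M(x)+I(x).
\end{equation}
The left-hand side equals $xM'(x)$, so without the flux $M$ would be a multiple
of $x^{1-\rho}$. The task is therefore to show that $I$ is small compared with
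$M$ at infinity.

\subsection{Main results}

\begin{definition}\label{Def:profile}
Let $K$ satisfy~\eqref{eq:K:1} and~\eqref{eq:K:2}, and let $\rho\in(\kappa,1)$.
A \emph{self-similar profile} is a measurable function
$f\colon(0,\infty)\to[0,\infty)$, not almost everywhere zero, such that
$M(x)<\infty$ for all $x>0$, equation~\eqref{eq:profile} holds almost
everywhere, and
\begin{equation}\label{eq:moment}
 \int_1^\infty x^\kappa f(x)\dx<\infty .
\end{equation}
\end{definition}

\begin{remark}
In~\cite{Thr17}, condition~\eqref{eq:moment} is imposed with an exponent $\gamma$
satisfying $\gamma\geq\beta$ and $\gamma>\lambda$, or with $\gamma=0$ when
$\alpha=\beta=0$. In both cases $\gamma\geq\kappa$, so
Definition~\ref{Def:profile} includes all profiles considered there. For
$\alpha\geq0$ it also includes the endpoint $\gamma=\lambda$, which is reached
in~\cite{Thr17} only for $\alpha=\beta=0$. If~\eqref{eq:K:2} holds with
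$\alpha>0$, the exponent cannot be lowered further, because a multiple of
$x^{-1-\lambda}$ then solves~\eqref{eq:profile}; see~\cite[Section~1.4]{Thr17}.
\end{remark}

\begin{remark}\label{Rem:scaling}
For $a>0$ let $f_a(x):=a^{1+\lambda}f(ax)$. By a change of variables, the mass
and flux of $f_a$ are $a^{\lambda-1}M(ax)$ and $a^{\lambda-1}I(ax)$. Hence $f_a$
is a self-similar profile whenever $f$ is.
\end{remark}

The central estimate compares a profile with its own mass, before the growth
rate of that mass is known.

\begin{proposition}\label{Prop:pointwise}
For every self-similar profile $f$ there is a constant $C$ such that
\[
 x^2f(x)\leq C\bigl(1+M(x)\bigr)\qquad\text{for almost every }x>0 .
\]
\end{proposition}

From this we obtain the behaviour of the mass and of the flux together.

\begin{proposition}\label{Prop:mass}
For every self-similar profile $f$, the function $x^{\rho-1}M(x)$ is
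non-decreasing on $(0,\infty)$ and has a limit $L\in(0,\infty)$ as $x\to\infty$.
Moreover, $x^{\rho-1}I(x)=O(x^{\kappa-\rho})$ as $x\to\infty$.
\end{proposition}

Passing from $f$ to $f_a$ multiplies $L$ by $a^{\lambda-\rho}$. Exactly one
rescaling of $f$ therefore has $L=1$, and we call it \emph{normalised}. It
satisfies $M(x)\leq x^{1-\rho}$ for all $x$ and $M(x)\sim x^{1-\rho}$ at
infinity, which is the normalisation used in~\cite{Thr17}. The following
statement thus contains the main theorem of that paper.

\begin{theorem}\label{Thm:main}
Let $K$ satisfy~\eqref{eq:K:1} and~\eqref{eq:K:2}, let $\rho\in(\kappa,1)$, and
let $f$ be a normalised self-similar profile. Then, after modification on a null
set, $f$ is continuous on $(0,\infty)$ and
\[
 f(x)=(1-\rho)\,x^{-1-\rho}\bigl(1+O(x^{\kappa-\rho})\bigr)
 \qquad\text{as }x\to\infty .
\]
In particular, $f(x)\sim(1-\rho)x^{-1-\rho}$.
\end{theorem}

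\subsection{Outline of the article}

The proof in~\cite{Thr17} first establishes $M(x)\leq Cx^{1-\rho}$ by an
iteration over moments, with a separate Laplace transform argument for bounded
kernels. This averaged bound is then made pointwise by distinguishing three sign
patterns of $(\alpha,\beta)$. Two of them require repeated use of Young's
inequality along a chain of $L^p$ spaces, following~\cite{NiV13}. Here we
reverse the order and prove the pointwise estimate first, which makes all these
steps unnecessary.

Section~\ref{Sec:zero} contains the one preliminary estimate that we share
with~\cite{Thr17}, a scale-invariant bound on averages of $f$. In
Section~\ref{Sec:pointwise} we use it to show that collisions with much smaller
clusters act as a linear operator of norm at most $1/2$. Absorbing this operator
gives Proposition~\ref{Prop:pointwise}. In Section~\ref{Sec:tail} we integrate
the resulting differential inequality for $M$ and prove
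Proposition~\ref{Prop:mass} and Theorem~\ref{Thm:main}. References in these
sections only indicate the origin of ideas; no result from them is assumed.

\section{Regularity close to zero}\label{Sec:zero}

From now on $f$ is a fixed self-similar profile. The letters $c$ and $C$ denote
positive constants which may depend on $K$, $\rho$ and $f$ and may change from
line to line. By Remark~\ref{Rem:reduction} we assume
\[
 \alpha\leq0,\qquad\text{so that}\qquad \lambda\leq\beta=\kappa<\rho<1 .
\]
Since $y^\beta z^\alpha=(y/z)^{\beta-\alpha}y^\alpha z^\beta$, the upper bound
in~\eqref{eq:K:2} gives, for every $\theta>0$,
\begin{equation}\label{eq:K:3}
 K(y,z)=K(z,y)\leq C_*\bigl(1+\theta^{\beta-\alpha}\bigr)y^\alpha z^\beta
 \qquad\text{if }y\leq\theta z .
\end{equation}
Accordingly, we measure small and large clusters by
\[
 N(x):=\int_0^x y^{1+\alpha}f(y)\dy\qquad\text{and}\qquad
 T(x):=\int_x^\infty z^\beta f(z)\dz .
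\]
Splitting both integrals at $1$ and using $\alpha\leq0$ and $\beta<1$, we get
\begin{equation}\label{eq:NT}
 N(x)\leq N(1)+M(x),\qquad T(x)\leq T(1)+x^{\beta-1}M(1)
 \qquad\text{for all }x>0 .
\end{equation}
Here $T(1)$ is finite by~\eqref{eq:moment}, and $N(1)$ is finite by the next
lemma. Its proof is a condensed form of an argument of Niethammer and
Vel\'azquez \cite[Lemma~2.1]{NiV11}, which is also used in
\cite[Lemma~2.1]{Thr17}.

\begin{lemma}\label{Lem:zero}
There is a constant $C_0$ such that $N(x)\leq C_0x^{1-\beta}$ for all $x>0$.
\end{lemma}

\begin{proof}
Fix $q>1$ with $q^2\leq\min\{2,B/b\}$ and set $F(R):=\int_R^{qR}f(y)\dy<\infty$.
By homogeneity, $K\geq c_*(R/b)^\lambda$ on $[R,q^2R]^2$. If $y\in(R,qR)$ and
$x,z\in(qR,q^2R)$, then $y<x<2R<y+z$, so $(y,z)$ lies in the domain of
integration of $I(x)$. Hence
\[
 f(x)\geq x^{-2}I(x)\geq cR^{\lambda-1}F(R)F(qR)
 \qquad\text{for almost every }x\in(qR,q^2R).
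\]
Integration over this interval gives $F(qR)\geq cR^\lambda F(R)F(qR)$. If
$F(R)>0$, then $x^2f(x)\geq(1-\rho)M(x)>0$ for almost every $x>qR$, so $F(qR)$
is positive and may be cancelled. Thus $F(R)\leq CR^{-\lambda}$ for all $R>0$.
As $1+\alpha-\lambda=1-\beta>0$, we conclude that
\[
 N(x)\leq\sum_{j=1}^\infty(q^{1-j}x)^{1+\alpha}F(q^{-j}x)
 \leq Cx^{1-\beta}\sum_{j=1}^\infty q^{-j(1-\beta)}=C_0x^{1-\beta}.\qedhere
\]
\end{proof}

\section{Pointwise estimates}\label{Sec:pointwise}

\subsection{Splitting of the flux}

Put $u(x):=x^2f(x)$ and let $\delta\in(0,1/2)$. We split the integral $I(x)$ at
$z=\delta x$. Decompositions of the flux by the relative size of the colliding
clusters are a familiar tool; see for instance \cite[Section~6]{FLNV21}.

Where $z\geq\delta x$, we have $y\leq z/\delta$. By~\eqref{eq:K:3}, this region
contributes at most $C_\delta N(x)T(\delta x)$, with
$C_\delta:=C_*(1+\delta^{\alpha-\beta})$.

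Where $z<\delta x$, the variable $y$ ranges over $(x-z,x)$, so that $z<x/2<y$.
Using~\eqref{eq:K:3} with $\theta=1$ and with $y$ and $z$ interchanged, we find
\[
 yK(y,z)f(y)\leq2C_*y^{\beta-1}z^\alpha u(y)\leq C_1x^{\beta-1}z^\alpha u(y),
 \qquad C_1:=2^{2-\beta}C_* .
\]

Adding the two contributions, we obtain
\begin{equation}\label{eq:split}
 I(x)\leq C_\delta N(x)T(\delta x)+Su(x)\qquad\text{for all }x>0,
\end{equation}
where, for measurable $g\geq0$,
\[
 Sg(x):=C_1x^{\beta-1}\int_0^{\delta x}z^\alpha f(z)\int_{x-z}^x g(y)\dy\dz .
\]
We regard the factor $f(z)$ as a given coefficient, so that $S$ is linear and
order preserving. Since $\beta<1$, we can fix $\delta$, once and for all, so
small that
\begin{equation}\label{eq:delta}
 C_0C_1(2\delta)^{1-\beta}\leq\tfrac12 .
\end{equation}

\begin{lemma}\label{Lem:S}
Let $g\geq0$ be measurable. Then
\begin{equation}\label{eq:S:1}
 \int_0^R Sg(x)\dx\leq\frac12\int_0^R g(y)\dy\qquad\text{for all }R>0 .
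\end{equation}
If $g$ is non-decreasing, then also
\begin{equation}\label{eq:S:2}
 Sg(x)\leq C_1x^{\beta-1}N(\delta x)\,g(x)\leq\tfrac12 g(x)
 \qquad\text{for all }x>0 .
\end{equation}
\end{lemma}

\begin{proof}
In the triple integral on the left of~\eqref{eq:S:1} we have $y<R$ and
$z<\delta x<2\delta y$. For fixed $y$ and $z$, the variable $x$ lies in
$(y,y+z)$, where $x^{\beta-1}\leq y^{\beta-1}$. Integrating first in $x$, by
Tonelli's theorem, gives
\[
 \int_0^R Sg(x)\dx\leq C_1\int_0^R y^{\beta-1}N(2\delta y)\,g(y)\dy .
\]
Now Lemma~\ref{Lem:zero} and~\eqref{eq:delta} yield~\eqref{eq:S:1}. If $g$ is
non-decreasing, then $\int_{x-z}^x g(y)\dy\leq zg(x)$. This gives the first
inequality in~\eqref{eq:S:2}, and the second follows again from
Lemma~\ref{Lem:zero} and~\eqref{eq:delta}.
\end{proof}

\subsection{Proof of Proposition~\ref{Prop:pointwise}}

For a solution already known to be bounded, a short-range part of the flux can
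be absorbed by taking a supremum, as in \cite[Lemma~3.1]{NiV11}. At this stage
$u$ is only locally integrable. We therefore use the standard device for weak
comparison principles and estimate the excess of $u$ over a supersolution in
$L^1$.

\begin{proof}[Proof of Proposition~\ref{Prop:pointwise}]
By~\eqref{eq:NT} and Lemma~\ref{Lem:zero},
\[
 N(x)T(\delta x)\leq T(1)\bigl(N(1)+M(x)\bigr)+C_0\delta^{\beta-1}M(1)
 \qquad\text{for all }x>0 .
\]
Hence~\eqref{eq:profile} and~\eqref{eq:split} show that, for a suitable constant
$A$,
\[
 u\leq G+Su\quad\text{almost everywhere},\qquad\text{where }G:=A(1+M).
\]
Let $v:=\max\{u-2G,0\}$. We have $u\leq2G+v$, and $G$ is non-decreasing,
so~\eqref{eq:S:2} gives $Su\leq G+Sv$. Thus $u-2G\leq Sv$, and therefore
$v\leq Sv$, almost everywhere. By~\eqref{eq:S:1},
\[
 \int_0^R v(x)\dx\leq\frac12\int_0^R v(x)\dx\qquad\text{for all }R>0 .
\]
These integrals are finite, being at most $\int_0^R u(x)\dx\leq RM(R)$.
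Consequently $v=0$, that is $u\leq2G$, almost everywhere.
\end{proof}

We now insert $u\leq2G$ into~\eqref{eq:split}. Using~\eqref{eq:NT} for the factor
$N(x)$ and the first inequality of~\eqref{eq:S:2} for $SG$, we arrive at
\begin{equation}\label{eq:flux}
 I(x)\leq C\bigl(1+M(x)\bigr)\eta(x)\quad\text{for all }x>0,
 \qquad \eta(x):=T(\delta x)+x^{\beta-1}N(x).
\end{equation}

\section{Asymptotic tail behaviour}\label{Sec:tail}

\subsection{Proof of Proposition~\ref{Prop:mass}}

The monotonicity of $x^{\rho-1}M(x)$ was already used in~\cite{Thr17}.
Estimate~\eqref{eq:flux} complements it with an upper bound on the logarithmic
derivative.

\begin{proof}[Proof of Proposition~\ref{Prop:mass}]
The function $m(x):=x^{\rho-1}M(x)$ is locally absolutely continuous on
$(0,\infty)$, and~\eqref{eq:profile} says that
\begin{equation}\label{eq:m}
 m'(x)=x^{\rho-2}I(x)\qquad\text{almost everywhere}.
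\end{equation}
In particular, $m$ is non-decreasing. Choose $x_0\geq1/\delta$ with $M(x_0)>0$.
Then $1+M\leq CM$ on $[x_0,\infty)$, and~\eqref{eq:flux} gives
\begin{equation}\label{eq:log}
 (\log m)'(x)=\frac{I(x)}{xM(x)}\leq C\,\frac{\eta(x)}{x}
 \qquad\text{for almost every }x\geq x_0 .
\end{equation}

We claim that $\eta(x)\to0$ as $x\to\infty$. Indeed, $T(\delta x)\to0$
by~\eqref{eq:moment}, and
\[
 x^{\beta-1}N(x)=x^{\beta-1}N(1)+\int_1^x(z/x)^{1-\beta}z^\lambda f(z)\dz
 \longrightarrow0
\]
by dominated convergence, since the integrand is at most $z^\beta f(z)$.

Fix $\sigma\in(\beta,\rho)$. For large $x$ the right-hand side of~\eqref{eq:log}
is at most $(\rho-\sigma)/x$, and integration yields
\begin{equation}\label{eq:M:sigma}
 M(x)\leq Cx^{1-\sigma}\qquad\text{for }x\geq1 .
\end{equation}
By Proposition~\ref{Prop:pointwise} and~\eqref{eq:NT}, this implies
$f(x)\leq Cx^{-1-\sigma}$ for almost every $x\geq1$ and $N(x)\leq Cx^{1-\sigma}$
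for $x\geq1$. Inserting both bounds into the definition of $\eta$, we get
\begin{equation}\label{eq:eta:sigma}
 \eta(x)\leq Cx^{\beta-\sigma}\qquad\text{for }x\geq x_0 .
\end{equation}
The right-hand side of~\eqref{eq:log} is therefore integrable on $[x_0,\infty)$,
and $m$ increases to a finite limit $L\geq m(x_0)>0$.

This shows that~\eqref{eq:M:sigma} holds with $\sigma=\rho$, and hence so does
its consequence~\eqref{eq:eta:sigma}. Then~\eqref{eq:flux} gives
$x^{\rho-1}I(x)\leq Cx^{\beta-\rho}$ for $x\geq x_0$, which is the last
assertion because $\beta=\kappa$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:main}}

As in \cite[Lemma~4.2]{NiV13}, we obtain the continuity of $f$ from that of the
flux. The local boundedness needed for this is contained in
Proposition~\ref{Prop:pointwise}.

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
Fix $0<r<R$ and let $x\in[r,R]$; in this paragraph constants may depend on $r$
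and $R$. By Tonelli's theorem,
\[
 I(x)=\int_0^\infty H(x,z)f(z)\dz,\qquad
 H(x,z):=\int_{\max\{x-z,0\}}^x yK(y,z)f(y)\dy .
\]
For each $z>0$, the function $y\mapsto yK(y,z)f(y)$ is integrable on $(0,R)$,
by~\eqref{eq:K:3} with $\theta=R/z$ and because $N(R)<\infty$. Hence $H(\cdot,z)$
is continuous on $[r,R]$. If $z<r/2$, the integral defining $H$ runs over an
interval of length $z$ inside $[r/2,R]$. There $f$ is essentially bounded by
Proposition~\ref{Prop:pointwise}, and $K(y,z)\leq Cz^\alpha$, so
$H(x,z)\leq Cz^{1+\alpha}$. If $z\geq r/2$, then~\eqref{eq:K:3} with
$\theta=2R/r$ gives $H(x,z)\leq CN(R)z^\beta$. Since $N(r/2)+T(r/2)<\infty$,
dominated convergence shows that $I$ is finite and continuous on $[r,R]$.

Thus $x^{-2}\bigl((1-\rho)M(x)+I(x)\bigr)$ is continuous on $(0,\infty)$ and
equals $f$ almost everywhere. With this representative,
equation~\eqref{eq:profile} holds at every point and can be written as
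\[
 x^{1+\rho}f(x)=(1-\rho)m(x)+x^{\rho-1}I(x).
\]
The last term is $O(x^{\kappa-\rho})$ by Proposition~\ref{Prop:mass}. Since
$L=1$, the same bound and~\eqref{eq:m} give
\[
 1-m(x)=\int_x^\infty y^{\rho-2}I(y)\dy=O(x^{\kappa-\rho}).
\]
Hence $x^{1+\rho}f(x)=1-\rho+O(x^{\kappa-\rho})$ as $x\to\infty$.
\end{proof}

\end{document}
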